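\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Res}{Res}

\begin{document}
\noindent
{\Large {\bf Polynomial KP and CKP tau-functions directly from the bilinear identity}}
\vskip 9 mm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Kac and van de Leur described the polynomial tau-functions of the KP and CKP hierarchies by a generalized Giambelli formula. We derive their theorems from the bilinear identity by elementary linear algebra, without the boson-fermion correspondence, the orbit theorem for $GL_\infty$, or the Bruhat decomposition. The same argument gives necessary and sufficient conditions for the $n$-reductions of the CKP hierarchy, among them the Kaup-Kupershmidt hierarchy.
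\end{abstract}

\section{Introduction}
Since the work of Sato \cite{S} and of Date, Jimbo, Kashiwara and Miwa \cite{DJKM}, the KP hierarchy has been written as a single bilinear identity for a single function. For $t=(t_1,t_2,\ldots)$ and a polynomial $\tau(t)$ put
\[
\xi(t,z)=\sum_{i\ge1}t_iz^i,\qquad [x]=\Big(x,\frac{x^2}2,\frac{x^3}3,\ldots\Big),\qquad
\tau^\pm(t,z)=e^{\pm\xi(t,z)}\,\tau(t\mp[z^{-1}]).
\]
A non-zero polynomial $\tau$ is a {\it KP tau-function} if
\begin{equation}
\label{KP}
\Res\,\tau^+(t,z)\,\tau^-(t',z)=0\quad\mbox{for all }t,t',
\end{equation}
where $\Res$ is the coefficient of $z^{-1}$. Let $\iota t=(t_1,-t_2,t_3,-t_4,\ldots)$. A non-zero polynomial $\tau$ is a {\it CKP tau-function} if
\begin{equation}
\label{CKP}
\tau(\iota t)=\tau(t)\quad\mbox{and}\quad \Res\,\tau^+(t,z)\,\tau^+(t',-z)=0\quad\mbox{for all }t,t'.
\end{equation}
These are the definitions used in \cite{KvdL}.

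Define $s_j(t)$ by $e^{\xi(t,z)}=\sum_{j\in\mathbb Z} s_j(t)z^j$, so that $s_j=0$ for $j<0$, and let
\begin{equation}
\label{chi}
\chi_{(a|b)}(t;t')=(-1)^b\sum_{r=0}^b s_{a+1+r}(t)\,s_{b-r}(-t'),\qquad a,b\ge0.
\end{equation}
By Giambelli's formula, $\det(\chi_{(a_i|b_j)}(t;t))$ is the Schur polynomial of the partition with Frobenius symbol $(a_1,\ldots,a_k|b_1,\ldots,b_k)$, and by \cite{S} it satisfies \eqref{KP}. Kac and van de Leur showed in \cite{KvdL1} that shifting the arguments in the Jacobi-Trudi determinant produces every polynomial KP tau-function; further proofs are in \cite{KvdL2}, \cite{KRvdL}. In \cite{KvdL} they did the same for the Giambelli determinant (cf.\ \cite{HL}, \cite{HO}), obtaining the polynomials
\begin{equation}
\label{Giam}
\det\big(\chi_{(a_i|b_j)}(t+c_i;t+d_j)\big)_{1\le i,j\le k},
\end{equation}
where $c_i$ and $d_j$ are sequences of constants. From this they deduced that the polynomial CKP tau-functions are given by \eqref{Giam} with $b_j=a_j$ and $d_j=\iota c_j$, subject to one constraint for each pair $i<j$.

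In the present paper we prove these results without passing to the fermionic Fock space. The idea is that the matrix in \eqref{Giam} is the matrix of a finite linear system which, by \eqref{KP}, determines the quotient $\tau(t-[z^{-1}])/\tau(t)$. The shift $t\mapsto t-[z^{-1}]$ changes this matrix by a matrix of rank one. It follows that its determinant has the same quotient as $\tau$, and so is proportional to $\tau$.

Section \ref{S2} contains the one consequence of \eqref{KP} needed for this. In Section \ref{S3} we prove the generalized Giambelli formula (Theorem 5 of \cite{KvdL}), and in Section \ref{S4} all four parts of the CKP theorem (Theorem 11 of \cite{KvdL}). In Section \ref{S5} we obtain the theorem on $n$-reductions (Theorem 15 of \cite{KvdL}), together with a converse. Apart from standard facts on determinants, we quote only Wick's formula. It is used once, to evaluate a vacuum expectation value that occurs in the statement of the CKP theorem. In Section \ref{S6} we compare the proof with the earlier ones and record the origin of its ingredients.

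\section{The KP hierarchy}
\label{S2}
Let $K=\mathbb C((z))=K_+\oplus K_-$, where $K_+=\mathbb C[[z]]$ and $K_-=z^{-1}\mathbb C[z^{-1}]$, and write $h=h_++h_-$ accordingly. Orthogonality refers to the non-degenerate bilinear form $\Res\,gh$ on $K$. Both $K_+$ and $K_-$ are isotropic, hence
\begin{equation}
\label{pm}
\Res\,g_+h=\Res\,g_+h_-=\Res\,gh_-.
\end{equation}
For $y\in\mathbb C^\times$ and $h\in K$ we have
\begin{equation}
\label{Cauchy}
e^{\xi([y^{-1}],z)}=\frac1{1-z/y},\qquad \Res\frac{h(z)}{1-z/y}=y\,h_-(y).
\end{equation}
The letters $t,t',c,d$ denote arbitrary sequences of complex numbers, and $\partial_m=\partial/\partial t_m$. Every element of $1+zK_+$ equals $e^{\xi(c,z)}$ for a unique $c$.

Let $\tau$ be a polynomial KP tau-function of degree $N$, where $\deg t_i=i$. Put
\[
W^\pm=z^NK_++{\rm span}\{\partial_1^m\tau^\pm(t,z)\mid m\ge0,\ t\mbox{ arbitrary}\}\ \subset\ z^{-N}K_+.
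\]

\begin{lemma}
\label{L1}
(a) If $\tau(t)\ne0$, then no non-zero element of $K_-$ is orthogonal to $V^+=e^{-\xi(t,z)}W^+$, and none is orthogonal to $V^-=e^{\xi(t,z)}W^-$.\\
(b) $W^\pm=(W^\mp)^\perp$.
\end{lemma}
{\bf Proof.} (a) The space $V^\pm$ contains $z^NK_+$ and, for each $m\ge0$, the element
\[
(\partial_1\pm z)^m\tau(t\mp[z^{-1}])=\tau(t)(\pm z)^m+\mbox{lower powers of }z.
\]
Hence $V^\pm+K_-=K$. An element of $K_-$ orthogonal to $V^\pm$ is therefore orthogonal to $K$, so it is zero.

(b) Differentiating \eqref{KP} in $t_1$ and $t_1'$, and using $z^NK_+\perp z^{-N}K_+$, we get $W^+\perp W^-$. Fix $t$ as in (a). Then $V^\pm\subset(V^\mp)^\perp$. Equality holds, because $V^\pm+K_-=K$ and $(V^\mp)^\perp\cap K_-=0$.
\hfill$\square$

\section{Polynomial KP tau-functions and the generalized Giambelli formula}
\label{S3}
We write $c_i=(c_{1i},c_{2i},\ldots)$ and $d_j=(d_{1j},d_{2j},\ldots)$. A determinant of size $0$ is equal to $1$.

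\begin{theorem}
\label{TKP}
{\rm \cite{KvdL}}
The polynomial KP tau-functions are exactly the non-zero multiples of the determinants \eqref{Giam}, where $k\ge0$, $a_1>\cdots>a_k\ge0$, $b_1>\cdots>b_k\ge0$, and the $c_i$, $d_j$ are arbitrary. One may take $c_{ri}=0$ for $r>a_i+b_1+1$ and $d_{rj}=0$ for $r>b_j$.
\end{theorem}

We first express the entries of \eqref{Giam} as residues. Given a column $f=(f_i)$ and a row $g=(g_j)$ of elements of $K$, put
\begin{equation}
\label{defP}
F=fe^{\xi(t,z)},\quad G=ge^{-\xi(t,z)},\quad P(t)=\Res\,F_+G_-,\quad u=\Res\,F,\quad v=\Res\,G.
\end{equation}
Thus $P$ is a matrix, $u$ is a column and $v$ is a row, all polynomial in $t$. If
\begin{equation}
\label{fg}
f_i=z^{-a_i-1}e^{\xi(c_i,z)},\qquad g_j=(-1)^{b_j}z^{-b_j-1}e^{-\xi(d_j,z)},
\end{equation}
then the coefficient of $z^r$ in $F_i$ is $s_{a_i+1+r}(t+c_i)$, and the coefficient of $z^{-r-1}$ in $G_j$ is $(-1)^{b_j}s_{b_j-r}(-t-d_j)$. So in this case
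\begin{equation}
\label{Pchi}
P_{ij}(t)=\chi_{(a_i|b_j)}(t+c_i;t+d_j).
\end{equation}
The next two statements give the two directions of Theorem \ref{TKP}.

\begin{lemma}
\label{L2}
Let $f$ and $g$ both have $k$ entries, let $C$ be a constant $k\times k$ matrix, and put $M=P+C$ and $D=\det M$.\\
(a) If $D(t)\ne0$, then
\[
\frac{D(t-[z^{-1}])}{D(t)}=1-G_-M^{-1}u,\qquad \frac{D(t+[z^{-1}])}{D(t)}=1+vM^{-1}F_-.
\]
(b) The polynomial $D$ satisfies \eqref{KP}.
\end{lemma}
{\bf Proof.} Let a prime denote evaluation at $t'$, and let $E=e^{\xi(t-t',z)}\in K_+$, so that $EF'=F$ and $EG=G'$. By \eqref{pm},
\begin{equation}
\label{key}
\Res\,EF'_-=u,\qquad \Res\,EG_-=v',\qquad \Res\,EF'_-G_-=M-M'.
\end{equation}
For the last equality, write $EF'_-=F-EF'_+$ and note that $\Res\,FG_-=P$ and $\Res\,EF'_+G_-=\Res\,F'_+EG=P'$.

(a) Take $t-t'=[y^{-1}]$. By \eqref{Cauchy}, the equalities \eqref{key} become $u=yF'_-(y)$, $v'=yG_-(y)$ and $M-M'=yF'_-(y)G_-(y)$. Hence
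\begin{equation}
\label{rank1}
M'=M-u\,G_-(y),\qquad M=M'+F'_-(y)\,v'.
\end{equation}
Now use $\det(M+pq)=(1+qM^{-1}p)\det M$ for a column $p$ and a row $q$.

(b) Since \eqref{KP} is a polynomial identity, we may assume that $D(t)D(t')\ne0$. By (a) and \eqref{key}, its left-hand side divided by $D(t)D(t')$ is
\[
\Res\,E\,(1+v'M'^{-1}F'_-)(1-G_-M^{-1}u)
=v'\big(M'^{-1}-M^{-1}-M'^{-1}(M-M')M^{-1}\big)u,
\]
and the matrix in brackets is zero.
\hfill$\square$

\begin{proposition}
\label{main}
Let $\tau$ be a polynomial KP tau-function. Choose $f_1,\ldots,f_k\in W^-$, one for each positive pole order that occurs in $W^-$, and choose $g_1,\ldots,g_l\in W^+$ in the same way. Then $k=l$, and $\tau$ is a constant multiple of $\det P$.
\end{proposition}
{\bf Proof.} Fix $t$ with $\tau(t)\ne0$, and let $V^\pm$ be the mutually orthogonal spaces of Lemma \ref{L1}. Multiplication by $e^{\pm\xi(t,z)}$ preserves pole orders. So the $(F_i)_-$ are linearly independent, as are the $(G_j)_-$, and cancelling leading terms gives
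\begin{equation}
\label{span}
V^-={\rm span}\{F_i\}+(V^-\cap K_+),\qquad V^+={\rm span}\{G_j\}+(V^+\cap K_+).
\end{equation}
Since $\Res\,FG=0$, we have $P=\Res\,FG_-=-\Res\,F_-G$.

Suppose that $Px=0$ for a column $x$. Then $G_-x$ is orthogonal to every $F_i$. It is also orthogonal to every $h\in V^-\cap K_+$, since $\Res\,hG_-=\Res\,hG=0$. By \eqref{span} and Lemma \ref{L1}(a), $G_-x=0$, so $x=0$. In the same way, $P=-\Res\,F_-G$ shows that $xP=0$ implies $x=0$ for a row $x$. Thus $k=l$ and $P(t)$ is invertible.

The element $\tau(t-[z^{-1}])/\tau(t)$ lies in $V^+$ and in $1+K_-$. By \eqref{span} it equals $1+G_-x$ for some column $x$. Its orthogonality to the $F_i$ means that $u+Px=0$. Hence, by Lemma \ref{L2}(a) with $D=\det P$,
\[
\frac{\tau(t-[z^{-1}])}{\tau(t)}=1-G_-P^{-1}u=\frac{D(t-[z^{-1}])}{D(t)}.
\]
This holds whenever $\tau(t)\ne0$, so the non-zero rational function $\rho=D/\tau$ satisfies $\rho(t-[z^{-1}])=\rho(t)$. Expand in powers of $z^{-1}$. If $\rho$ does not depend on $t_1,\ldots,t_{m-1}$, then the coefficient of $z^{-m}$ gives $\partial_m\rho=0$. By induction, $\rho$ is constant.
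\hfill$\square$
\\

\noindent
{\bf Proof of Theorem \ref{TKP}.} After rescaling, the $f_i$ and $g_j$ of Proposition \ref{main} have the form \eqref{fg}. By \eqref{Pchi}, every polynomial KP tau-function is then a multiple of \eqref{Giam}. By \eqref{chi}, the constants listed in the last sentence of the theorem do not occur in \eqref{Giam}.

Conversely, \eqref{Giam} satisfies \eqref{KP} by Lemma \ref{L2}(b), and it remains to see that it is not zero. Its homogeneous component of degree $\sum_i(a_i+b_i+1)$ is $\det(\chi_{(a_i|b_j)}(t;t))$. The $t_1$-derivative of $\chi_{(a|b)}(t;t)$ telescopes to $(-1)^bs_a(t)s_b(-t)$, so
\[
\chi_{(a|b)}(t;t)=\frac{t_1^{a+b+1}}{a!\,b!\,(a+b+1)}\qquad\mbox{for }t=(t_1,0,0,\ldots).
\]
Since the Cauchy determinant $\det\big(\frac1{a_i+b_j+1}\big)$ is not zero, neither is \eqref{Giam}.
\hfill$\square$

\section{Polynomial tau-functions of the CKP hierarchy}
\label{S4}
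We have $\xi(\iota t,z)=-\xi(t,-z)$ and $\iota[x]=-[-x]$. Hence $\tau(\iota t)=\tau(t)$ implies
\begin{equation}
\label{flip}
\tau^-(\iota t,z)=\tau^+(t,-z).
\end{equation}
So the CKP tau-functions are precisely the $\iota$-invariant KP tau-functions.

For $h\in K$ put $h^*(z)=-h(-z)$. From now on we take $g_j=f_j^*$ in \eqref{defP}. If $f_j$ is as in \eqref{fg}, then so is $g_j$, with $b_j=a_j$ and $d_j=\iota c_j$, and
\begin{equation}
\label{omega}
\Res\,z^mf_ig_j=(-1)^{a_j}s_{a_i+a_j+1-m}(c_i-\iota c_j).
\end{equation}

Parts (a) and (b) of the next theorem are stated in \cite{KvdL} in terms of free fermions, so we recall the notation. The $\psi^\pm_i$, $i\in\frac12+\mathbb Z$, satisfy $[\psi_i^+,\psi_j^-]_+=\delta_{i,-j}$ and $[\psi_i^\pm,\psi_j^\pm]_+=0$. For $i>0$ one has $\psi^\pm_i|0\rangle=0$ and $\langle0|\psi^\pm_{-i}=0$, and $\langle X\rangle=\langle0|X|0\rangle$, with $\langle1\rangle=1$. For $h=\sum h_mz^m\in K$ let $\psi^\pm[h]=\sum h_m\psi^\pm_{m+\frac12}$. The operator $H(t)=\sum_{r>0}t_r\sum_i\psi^+_i\psi^-_{r-i}$ and the involution $\iota_C(\psi_j^\pm)=(-1)^{j\pm\frac12}\psi_j^\mp$ satisfy
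\begin{equation}
\label{ferm}
H(t)|0\rangle=0,\qquad [H(t),\psi^\pm[h]]=\pm\psi^\pm[\xi(t,z)h],\qquad \iota_C(\psi^+[h])=\psi^-[h^*].
\end{equation}

\begin{theorem}
\label{TCKP}
{\rm \cite{KvdL}}
(a) Let $f_1,\ldots,f_k\in K$ and $v_j^+=\psi^+[f_j]$. Then
\begin{equation}
\label{vev}
\big\langle e^{H(t)}\,v_1^+\iota_C(v_1^+)\cdots v_k^+\iota_C(v_k^+)\big\rangle
\end{equation}
is a polynomial satisfying \eqref{CKP}, hence a CKP tau-function unless it is zero. For $f_j=z^{-a_j-1}e^{\xi(c_j,z)}$ with $a_j\ge0$ it equals $\det T$, where
\begin{equation}
\label{T}
T_{ij}(t)=
\begin{cases}
\chi_{(a_i|a_j)}(t+c_i;t+\iota c_j),& i\le j,\\
\chi_{(a_j|a_i)}(\iota(t+\iota c_j);\iota(t+c_i)),& i>j,
\end{cases}
\end{equation}
and it is non-zero if the $a_j$ are distinct.\\
(b) Every polynomial CKP tau-function is a multiple of \eqref{vev} for some Laurent polynomials $f_j$, and a multiple of $\det T$ for some $T$ as in \eqref{T}.\\
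(c) The polynomial CKP tau-functions are exactly the non-zero multiples of
\begin{equation}
\label{GiamC}
\det\big(\chi_{(a_i|a_j)}(t+c_i;t+\iota c_j)\big)_{1\le i,j\le k},\qquad a_1>\cdots>a_k\ge0,
\end{equation}
where the constants satisfy
\begin{equation}
\label{constraint}
s_{a_i+a_j+1}(c_i-\iota c_j)=0,\qquad 1\le i<j\le k.
\end{equation}
Only the first $a_j+a_1+1$ entries of $c_j$ occur in \eqref{GiamC} and \eqref{constraint}.\\
(d) Put $t_e=(t_2,t_4,\ldots)$ and $\tilde\partial_e=(\partial_2,\frac12\partial_4,\frac13\partial_6,\ldots)$. For every polynomial CKP tau-function $\tau$,
\begin{equation}
\label{linear}
\sum_{r\ge0}s_r(\pm2t_e)\,s_{r+1}(\mp\tilde\partial_e)\,\tau(t)=0.
\end{equation}
\end{theorem}

Since $s_m(t)=t_m+s_m(t_1,\ldots,t_{m-1},0)$, the constraint \eqref{constraint} can be solved for $c_{mj}$, where $m=a_i+a_j+1$. This gives the form in which it appears in \cite{KvdL}:
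\[
c_{mj}=(-1)^{m-1}s_m\big(c_{1i}-c_{1j},\,c_{2i}+c_{2j},\ldots,c_{m-1,i}+(-1)^{m-1}c_{m-1,j},\,c_{mi}\big).
\]

\noindent
{\bf Proof.} (a) We have $F_j(\iota t,z)=-G_j(t,-z)$ and $G_i(\iota t,z)=-F_i(t,-z)$. The substitution $z\mapsto-z$ changes the sign of a residue, so
\begin{equation}
\label{sym}
P_{ji}(\iota t)=-\Res\,(F_i)_-(G_j)_+=P_{ij}(t)-\Res\,f_ig_j.
\end{equation}
Note that $\Res\,f_ig_i=0$, because $f_ig_i$ is even. Define $T_{ij}(t)=P_{ij}(t)$ for $i\le j$ and $T_{ij}(t)=P_{ji}(\iota t)$ for $i>j$. By \eqref{sym}, $T-P$ is constant and $T(\iota t)$ is the transpose of $T(t)$. Thus $\det T$ is $\iota$-invariant, and it satisfies \eqref{KP} by Lemma \ref{L2}(b). Hence it satisfies \eqref{CKP}.

For $f_j$ as in \eqref{fg}, the matrix $T$ is \eqref{T} by \eqref{Pchi}. If the $a_j$ are distinct, the top homogeneous component of $\det T$ is $\det(\chi_{(a_i|a_j)}(t;t))$, which was shown above to be non-zero.

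Finally, by \eqref{ferm}, the expression \eqref{vev} equals $\langle X_1Y_1\cdots X_kY_k\rangle$ with $X_i=\psi^+[F_i]$ and $Y_j=\psi^-[G_j]$. By Wick's formula (\cite{MJD}, Chapter 4), this is the determinant with entries $\langle X_iY_j\rangle$ for $i\le j$ and $-\langle Y_jX_i\rangle$ for $i>j$. Here $\langle X_iY_j\rangle=\Res\,(F_i)_+(G_j)_-$ and $\langle Y_jX_i\rangle=\Res\,(F_i)_-(G_j)_+$, so by \eqref{sym} this determinant is $\det T$.

(c) Let $\tau$ be a polynomial CKP tau-function. By \eqref{flip}, $W^+=(W^-)^*$. So in Proposition \ref{main} we may take $f_j$ as in \eqref{fg} and $g_j=f_j^*$, which gives \eqref{GiamC}. Since $W^-\perp W^+$, formula \eqref{omega} gives \eqref{constraint}. Conversely, \eqref{constraint}, \eqref{omega} and \eqref{sym} give $P_{ji}(\iota t)=P_{ij}(t)$ for $i<j$. Hence $T=P$, and (a) applies. The last sentence of (c) is clear from \eqref{chi}.

(b) We have just seen that $\tau$ is a multiple of $\det P=\det T$. Deleting the terms $z^m$ with $m>a_1$ from the $f_j$ changes neither $P$ nor $T$.

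(d) Differentiate \eqref{KP} in $t_1$, and then put $t'=t-[y^{-1}]-[-y^{-1}]$. This gives
\[
\Res\Big(\frac1{1-z/y}+\frac1{1+z/y}\Big)h(z)=0,\qquad
h(z)=\tau(t'+[z^{-1}])\cdot(z+\partial_1)\tau(t-[z^{-1}]).
\]
By \eqref{Cauchy}, $h_-(y)=h_-(-y)$. Since $h_+(z)=\tau(t)\tau(t')z+h_+(0)$, we obtain $2y\,\tau(t)\tau(t')=h(y)-h(-y)$. This is an identity of Laurent polynomials in $y$. Renaming $y$ as $z$ and multiplying by $e^{\xi(t,z)+\xi(t,-z)}$, we get
\begin{equation}
\label{Fay}
\begin{aligned}
2z\,\tau(t)\,&e^{\xi(t,z)+\xi(t,-z)}\,\tau(t-[z^{-1}]-[-z^{-1}])\\
&=\tau^+(t,-z)\,\partial_1\tau^+(t,z)-\tau^+(t,z)\,\partial_1\tau^+(t,-z).
\end{aligned}
\end{equation}
Both terms on the right have residue zero, as one sees by differentiating \eqref{CKP} in $t_1$ or $t_1'$ and putting $t'=t$. The left-hand side is
\[
2z\,\tau(t)\sum_{r,q\ge0}z^{2r-2q}\,s_r(2t_e)\,s_q(-\tilde\partial_e)\tau(t).
\]
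Its residue gives \eqref{linear} with the upper signs. The substitution $t\mapsto\iota t$ gives the lower signs.
\hfill$\square$

\section{Reductions of the CKP hierarchy}
\label{S5}
Fix an integer $n\ge2$. A CKP tau-function is {\it $n$-reduced} if
\begin{equation}
\label{red}
\Res\,z^{pn}\,\tau^+(t,z)\,\tau^+(t',-z)=0,\qquad p=0,1,2,\ldots.
\end{equation}

\begin{theorem}
\label{Tred}
The polynomial $n$-reduced CKP tau-functions are exactly the non-zero multiples of the determinants \eqref{GiamC} for which
\begin{itemize}
\item[(i)] whenever $a_i\ge n$, there is an index $r$ with $a_r=a_i-n$ and $c_r=c_i$;
\item[(ii)] $s_{a_i+a_j+1-pn}(c_i-\iota c_j)=0$ for all $1\le i,j\le k$ and all $p\ge0$.
\end{itemize}
\end{theorem}
{\bf Proof.} Let $\tau$ be $n$-reduced. By \eqref{red} and \eqref{flip}, $z^nW^-\perp W^+$, so $z^nW^-\subset W^-$ by Lemma \ref{L1}(b). In the proof of Theorem \ref{TCKP}(c) we may therefore choose $f_i$ for the largest pole order in each congruence class modulo $n$, and obtain the others by multiplying by powers of $z^n$. This gives (i). Condition (ii) follows from $z^{pn}f_i\in W^-$ and \eqref{omega}.

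Conversely, assume (i) and (ii). Then $\tau=\det P$ is a CKP tau-function by Theorem \ref{TCKP}(c). For $m=pn>0$ we have
\[
\partial_mP_{ij}=\Res\,(z^mF_i)_+(G_j)_--\Res\,(F_i)_+(z^mG_j)_-.
\]
If $a_i\ge m$, the first term is $P_{rj}$, where $a_r=a_i-m$. If $a_i<m$, then $z^mF_i\in K_+$, and the first term is $\Res\,z^mf_ig_j$, which vanishes by (ii). If $a_j\ge m$, the second term is $(-1)^mP_{ir}$, where $a_r=a_j-m$; otherwise it is $0$. Thus $\partial_mP=AP-PB$ for constant matrices $A$ and $B$ with zero diagonal, and $\partial_m\tau=({\rm tr}\,A-{\rm tr}\,B)\tau=0$. Hence $\partial_m\tau^+=z^m\tau^+$, and \eqref{red} is the $t_m$-derivative of the bilinear identity in \eqref{CKP}.
\hfill$\square$

\begin{remark}
{\rm Theorem 15 of \cite{KvdL} gives three necessary conditions, all of which are contained in Theorem \ref{Tred}. The first is (ii) for $p=0$. The second is that $c_i$ depends only on $a_i$ modulo $n$, which follows from (i). The third is that $\lambda=(a_1,\ldots,a_k|a_1,\ldots,a_k)$ is $n$-periodic. This means that the set $\{\lambda_i-i\mid i\ge1\}$, which consists of the $a_j$ and the negative integers other than the $-a_j-1$, is stable under $x\mapsto x-n$. For $x\ge n$ and for $x<0$ this follows from (i). For $0\le x<n$ it follows from (ii), since $s_0=1$ forces $a_i+a_j+1\ne n$.}
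\end{remark}

\begin{example}
{\rm The case $n=3$ is the Kaup-Kupershmidt hierarchy. By (ii), no $a_i+a_j+1$ is divisible by $3$. So for $k>0$ the set of the $a_i$ is either $\{0,3,\ldots,3m\}$ or $\{2,5,\ldots,3m+2\}$, and all the $c_i$ are equal to one sequence $\gamma=(\gamma_1,\gamma_2,\ldots)$. Since $\gamma-\iota\gamma=(0,2\gamma_2,0,2\gamma_4,\ldots)$, condition (ii) becomes
\[
s_r(2\gamma_2,2\gamma_4,\ldots,2\gamma_{2r})=0,
\]
for $r=2,5,\ldots,3m-1$ in the first case and for $r=1,4,\ldots,3m+1$ in the second. In Section 6 of \cite{KvdL} the second list starts at $r=4$. The condition for $r=1$ is needed as well: for $m=0$ one finds $\partial_3\chi_{(2|2)}(t+\gamma;t+\iota\gamma)=2\gamma_2$.}
\end{example}

\section{Comparison with the earlier proofs}
\label{S6}
The proof in \cite{KvdL} carries $\tau$ to the Fock space by the boson-fermion correspondence. It then identifies the solutions of \eqref{KP} with a $GL_\infty$-orbit \cite{KP}, decomposes the orbit into Schubert cells, and returns to polynomials by Wick's theorem. The CKP case requires, in addition, a comparison of annihilators of Fock vectors, and the reduced case uses the description of $n$-reduced KP tau-functions in \cite{KvdL1}. The short proof of the Giambelli identity in \cite{HO}, Proposition 3.2, covers the last step of the KP argument. It starts from a vacuum expectation value, and relies on \cite{KvdL1}, \cite{KRvdL} for the fact that every polynomial tau-function has this form. Here Lemmas \ref{L1} and \ref{L2} and Proposition \ref{main} replace the whole chain. The CKP and the reduced classifications come from two particular choices of the $f_i$ and $g_j$ in that proposition.

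The separate ingredients are known. The spaces $W^\pm$ are versions of the point of the Grassmannian spanned by the wave function, and of its dual \cite{S}, \cite{SW}. The description of wave functions of rational solutions by finitely many linear conditions goes back to Krichever \cite{Kr}; see also \cite{W}. Lemma \ref{L2}(b) is a form of the Gram determinant solution of the KP hierarchy \cite{N}, \cite{MOS}, and is close to the rank one constructions of \cite{KG}. The entries of $M$ are squared eigenfunction potentials \cite{O}, and \eqref{rank1} is a case of \cite{ANP}, Lemma 3.3. Formula \eqref{Fay} is a case of the differential Fay identity \cite{AvM}. For the symmetry \eqref{flip} and its meaning for the Grassmannian see \cite{DJKM6}, \cite{AvdL}, \cite{AHH}. The device \eqref{fg}, which turns a Laurent series into a shift of the times, is taken from Kac and van de Leur.

What this paper adds is the direct proof of Proposition \ref{main}, which shows from \eqref{KP} alone that every polynomial tau-function is such a Gram determinant, the deduction of the CKP theorems from it, and the converse part of Theorem \ref{Tred}.

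\end{document}
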